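\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\GCH}{\mathbf{GCH}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Fn}{\operatorname{Fn}}

\begin{document}

\title{Almost Free Borel Groups in Models of Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah conjectured that every $\aleph_\om$-free Borel abelian group is free.
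We prove that this conjecture is independent of $\ZFC$, even when the
continuum is given a value above $\aleph_\om$.

We define a $\sigma$-compact subgroup of the real line with the following
property: for every successor cardinal $\lambda\geq\aleph_2$ of the
constructible universe $\LL$, there is a ccc extension of $\LL$ in which the
least cardinality of a non-free subgroup of this group is exactly $\lambda$.

In the other direction, after adding any number of Cohen reals to $\LL$, the
conjecture holds for all abelian groups on a set of reals which are definable
from reals and ordinals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent An abelian group is $\lambda$-free if all its subgroups of
cardinality less than $\lambda$ are free. The study of this notion goes back
to Baer and Specker, whose work shows that $\Z^\om$ is $\aleph_1$-free but not
free. Later, non-free $\aleph_n$-free groups of cardinality $\aleph_n$ were
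found for all $n\geq1$. Shelah proved that a $\lambda$-free group of singular
cardinality $\lambda$ is free \cite{Sh75}. Magidor and Shelah constructed in
$\ZFC$ a non-free $\aleph_{\om+1}$-free group of cardinality $\aleph_{\om+1}$
\cite{MS}. The book \cite{EM} gives an account of this theory.

One can expect a better behaviour from groups which have a simple definition.
Freeness of Borel groups was studied by Shelah in \cite{Sh402}, in connection
with Whitehead's problem, and again in \cite[Section 5]{Sh771}. Finite tuples
of branches of a tree can be used to build Borel $\aleph_n$-free groups which
are not free when the continuum is large, see \cite{Sh771,Sh883}. These
examples do not reach $\aleph_\om$. In \cite[Question 5.1]{Sh771} Shelah asked
whether the freeness of a definable abelian group is absolute, and for which
cardinals $\lambda$ a definable $\lambda$-free abelian group must be free, or
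at least $\lambda^+$-free. In the discussion of this question he made the
following conjecture:
\begin{center}
\emph{every $\aleph_\om$-free Borel group is free.}
\end{center}
The conjecture holds trivially if $2^{\aleph_0}<\aleph_\om$, so the problem
concerns larger values of the continuum.

We prove here that the conjecture is independent of $\ZFC$, and that cardinal
arithmetic does not decide it. We define one $\sigma$-compact subgroup $\A$ of
$(\R,+)$. Suppose that, in the constructible universe $\LL$, $\kappa$ is a
cardinal of uncountable cofinality and $\lambda$ is a successor cardinal with
$\aleph_2\leq\lambda\leq\kappa$. We obtain two ccc extensions of $\LL$, with
the same continuum function and with $2^{\aleph_0}=\kappa$:
\begin{enumerate}[(1)]
\item a model $\V_1$ in which every $\aleph_\om$-free Borel group is free,
and in which $\A$ is free;
\item a model $\V_2$ in which $\A$ is $\lambda$-free but has a non-free
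subgroup of cardinality $\lambda$.
\end{enumerate}
The conjecture fails in $\V_2$ as soon as $\lambda>\aleph_\om$. Since
$\lambda$ can be taken arbitrarily large, replacing $\aleph_\om$ by a larger
aleph does not repair it. The model $\V_1$ is the Cohen extension. There our
result applies to every group on a set of reals which is definable from reals
and ordinals, and so to all projective groups.

The group $\A$ is built from the incidence relation between points and graphs
of $2$-adic power series. Finitely many points can be interpolated with much
freedom, and this lets us force a non-free configuration of size $\lambda$
into the incidence relation. Infinitely many points determine a power series,
and this keeps all smaller configurations free. The idea of forcing a large
configuration into a Borel set without a corresponding perfect one comes from
\cite{Sh522}. Generic analytic functions with prescribed values were used by
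Kumar and Shelah for Wetzel's problem \cite{KS}. To pass cardinals of
countable cofinality we use a version of Jensen matrices and Davies trees
\cite{FM,FS,SS}.

Sections 2 and 3 collect what we need about abelian groups and about set
theory. The group $\A$ is defined in Section 4. The model $\V_2$ is built in
Section 5. The Cohen model is treated in Section 6, which ends with the
independence theorem. We include the proofs of a few classical lemmas, so that
both algebraists and set theorists can check the argument.

\section{Abelian groups}

\noindent All groups in this paper are abelian, and ``countable'' includes
``finite''. A \emph{chain} is an increasing sequence indexed by an ordinal. It
is \emph{continuous} if at each limit index it is the union of the earlier
terms.

\begin{defi}
A \emph{Borel group} is a group whose underlying set is a Borel set of reals
and whose addition is a Borel map. A \emph{definable group} is a group whose
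underlying set is a set of reals, and such that this set and the addition are
definable from a real and finitely many ordinals.
\end{defi}

Borel groups are definable. We shall use the following standard facts, see
\cite{EM}.
\begin{enumerate}[({G}1)]
\item A subgroup of a free group is free.
\item Let $A$ be the union of a continuous chain of subgroups $(A_\xi)$. If
all quotients $A_{\xi+1}/A_\xi$ are free, then $A/A_0$ is free.
\item Let $\lambda$ be regular and uncountable. If a free group $A$ is the
union of a continuous chain $(A_\xi)_{\xi<\lambda}$ of subgroups of
cardinality less than $\lambda$, then $A/A_\xi$ is free for all $\xi$ in a
closed unbounded subset of $\lambda$.
\end{enumerate}

We next recall a classical example. Let $N\subseteq2^\om$. Consider the
$\Q$-vector space with a basis consisting of vectors $a_s$ for $s\in2^{<\om}$
and $z_w$ for $w\in N$. Put
\[
z_{w,0}=z_w,\qquad 2z_{w,n+1}=z_{w,n}+a_{w\res n}.
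\]
Let $B(N)$ be the group generated by all the $a_s$ and all the $z_{w,n}$.

\begin{lem}\label{tree}
The group $B(N)$ is free if and only if $N$ is countable.
\end{lem}

\begin{proof}
Let $N$ be countable, and list it without repetition as $w_0,w_1,\ldots$
Choose $n_i$ such that $w_i\res n_i\neq w_j\res n_i$ for all $j<i$. The sets
$T_i=\{w_i\res n\mid n\geq n_i\}$ are pairwise disjoint. Consider the elements
\[
z_{w_i,n}\quad(n\geq n_i),\qquad\qquad a_s\quad(s\notin\textstyle\bigcup_iT_i).
\]
They generate every $a_s$, since $a_{w_i\res n}=2z_{w_i,n+1}-z_{w_i,n}$, and
then they generate the remaining $z_{w_i,n}$ by downward recursion on $n$.
To see that they are independent, note that the $z_{w_i,n_i}$ together with
all the $a_s$ are independent. For $m\geq n_i$ the two families
\[
\{z_{w_i,n}\mid n_i\leq n\leq m\}\quad\text{and}\quad
\{z_{w_i,n_i}\}\cup\{a_{w_i\res n}\mid n_i\leq n<m\}
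\]
have the same size and the same $\Q$-span. Independence follows because the
$T_i$ are disjoint.

Conversely, let $B(N)$ be free. The $a_s$ lie in a countable subgroup $C$
generated by part of a basis. In the free group $B(N)/C$ the class of $z_w$ is
divisible by every power of $2$, so it is zero. Thus $C$ contains every $z_w$,
and $N$ is countable.
\end{proof}

\section{Set theory}

\noindent Our reference for forcing is \cite{Kunen}. A ccc forcing preserves
cardinals, cofinalities, and stationary subsets of regular uncountable
cardinals. Every real of the extension has a name which involves only
countably many conditions. If $f$ is a function of the extension from a ground
model set to the ordinals, then there is a ground model function $F$ with
countable values such that $f(x)\in F(x)$ for all $x$.

A suborder $\PP_0$ of $\PP$ is \emph{complete} if conditions incompatible in
$\PP_0$ are incompatible in $\PP$, and for each $p\in\PP$ there is
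$p_0\in\PP_0$ all of whose extensions in $\PP_0$ are compatible with $p$. In
this case, if $G$ is $\PP$-generic over $\V$, then $G_0=G\cap\PP_0$ is
$\PP_0$-generic over $\V$. Moreover $G$ is generic over $\V[G_0]$ for the
\emph{quotient}, which is the set of conditions compatible with every member
of $G_0$.

Let $C$ be a closed subset of the Cantor space with a code in an inner model.
Then every isolated point of $C$ belongs to this inner model. Indeed, the
statement that $C$ meets a given clopen set is absolute.

Jensen's principle $\square_\mu$, for an uncountable cardinal $\mu$, asserts
that there are closed unbounded sets $C_\alpha\subseteq\alpha$, for the limit
ordinals $\alpha<\mu^+$, such that:
\begin{enumerate}[$-$]
\item $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of
$C_\alpha$;
\item the order type of $C_\alpha$ is at most $\mu$, and it is less than $\mu$
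if $\mu$ is singular.
\end{enumerate}
Our ground models will satisfy the hypothesis
\[
(\star)\qquad\GCH,\text{ and }\square_\mu\text{ for every uncountable
cardinal $\mu$ of cofinality }\om.
\]
The model $\LL$ satisfies $\GCH$ and $\square_\mu$ for every uncountable
cardinal $\mu$ \cite{Jensen}. Forcing with a countable order preserves
$(\star)$.

We use $(\star)$ to decompose families of countable sets.

\begin{defi}
A non-empty family of countable sets is \emph{$\sigma$-directed} if any
countably many of its members are contained in a single member. A family is
\emph{tame} if it is the union of an increasing $\om$-sequence of
$\sigma$-directed families.
\end{defi}

A tame family is directed, so a finite tame family has a largest member. The
last case in the next proof is the usual construction of a Jensen matrix,
compare \cite{FM,FS,SS}.

\begin{lem}\label{tame}
Assume $(\star)$. Every infinite tame family $\cF$ is the union of a
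continuous chain $(\cF_\xi)$ such that $\cF_0=\emptyset$ and, for $\xi>0$, the
family $\cF_\xi$ is tame and $|\cF_\xi|<|\cF|$.
\end{lem}

\begin{proof}
A non-empty countable directed family is the union of an increasing
$\om$-sequence of finite subfamilies, each with a largest member. This proves
the lemma for countable $\cF$, and shows that such families are tame. If
$|\cF|=\aleph_1$, we take a continuous chain of countable directed
subfamilies.

Assume now that $\nu=|\cF|>\aleph_1$. Write
$\cF=\{J_\alpha\mid\alpha<\nu\}=\bigcup_{k<\om}\cF^k$, where the $\cF^k$ are
$\sigma$-directed and increasing. For each countable $a\subseteq\cF$ choose a
countable $u(a)\subseteq\cF$ which contains, for every $k$, a member of
$\cF^k$ including all members of $a\cap\cF^k$. Call $N\subseteq\cF$
\emph{$u$-closed} if $u(a)\subseteq N$ for all countable $a\subseteq N$. We
have three simple facts.
\begin{enumerate}[$-$]
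\item The $u$-closure of a set of size at most $\rho$, with $\rho$ infinite,
has size at most $\rho^{\aleph_0}$.
\item The union of a chain of $u$-closed sets whose length has uncountable
cofinality is $u$-closed.
\item The union of an increasing sequence $(N_k)_{k<\om}$ of $u$-closed sets
is tame, since it is the union of the $\sigma$-directed families
$N_k\cap\cF^k$.
\end{enumerate}

Suppose first that $\rho^{\aleph_0}<\nu$ for all $\rho<\nu$. Let $N_\alpha$ be
the $u$-closure of $\{J_\beta\mid\beta\leq\alpha\}$. By these facts, the
families $\cF_\xi=\bigcup_{\alpha<\xi}N_\alpha$, for $\xi<\nu$, are as
required.

Otherwise, by $\GCH$, we have $\nu=\mu^+$ with $\mu$ uncountable of cofinality
$\om$. Fix a $\square_\mu$-sequence $(C_\alpha)$ and uncountable regular
cardinals $\mu_k$ increasing to $\mu$. Note that $\mu_k^{\aleph_0}=\mu_k$.
Write each $\alpha<\nu$ as an increasing union $\bigcup_kb_{\alpha,k}$ with
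$|b_{\alpha,k}|\leq\mu_k$, in such a way that $C_\alpha\subseteq b_{\alpha,k}$
whenever $\alpha$ is a limit and $|C_\alpha|\leq\mu_k$. By recursion on
$\alpha$, let $N_{\alpha,k}$ be the $u$-closure of
\[
\{J_\alpha\}\cup\bigcup_{\beta\in b_{\alpha,k}}N_{\beta,k}.
\]
Then $|N_{\alpha,k}|\leq\mu_k$, and $N_{\alpha,k}$ increases with $k$. If
$\beta<\alpha$, then $N_{\beta,k}\subseteq N_{\alpha,k}$ for all large $k$.

For $\xi<\nu$ let $\cF_\xi$ be the union of the directed system
$\{N_{\alpha,k}\mid\alpha<\xi,\ k<\om\}$. This is a continuous chain of
families of size at most $\mu$, with union $\cF$. If $\xi$ is a successor or
has cofinality $\om$, the directed system has a cofinal increasing
$\om$-sequence, so $\cF_\xi$ is tame. Let $\xi$ have uncountable cofinality,
and let $k$ be so large that $|C_\xi|\leq\mu_k$. If $\beta<\alpha<\xi$ are
limit points of $C_\xi$, then $\beta\in C_\alpha\subseteq b_{\alpha,k}$, so
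$N_{\beta,k}\subseteq N_{\alpha,k}$. The union of the $N_{\alpha,k}$ over
these limit points is therefore $u$-closed. These unions increase with $k$ and
exhaust $\cF_\xi$, which is again tame.
\end{proof}

Let $\lambda\geq\aleph_2$ be regular, and let $S\subseteq\lambda$ consist of
ordinals of cofinality $\om_1$. The set $S$ is \emph{non-reflecting} if every
limit ordinal $\beta<\lambda$ has a closed unbounded subset disjoint from $S$.
If $\lambda=\mu^+$ and $\square_\mu$ holds, there is a stationary
non-reflecting such $S$. It suffices to take a stationary set of ordinals
$\delta$ of cofinality $\om_1$ on which the order type of $C_\delta$ is
constant, since then at most one limit point of each $C_\beta$ is in $S$.

For $\delta\in S$, a \emph{ladder} on $\delta$ is a cofinal set
$L_\delta\subseteq\delta$ of order type $\om_1$ consisting of successor
ordinals. A \emph{tail} of $L_\delta$ is a non-empty final segment of it. Note
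that $L_\delta\cap\gamma$ is countable for all $\gamma<\delta$. In particular,
ladders on distinct ordinals have countable intersection. The following lemma
is well known.

\begin{lem}\label{tails}
If $S$ is non-reflecting and $\beta<\lambda$, then the ladders $L_\delta$, for
$\delta\in S\cap\beta$, have pairwise disjoint tails.
\end{lem}

\begin{proof}
We show by induction on $\beta$ that, for every $\gamma<\beta$, the ladders on
the members of $S\cap(\gamma,\beta]$ have pairwise disjoint tails lying above
$\gamma$. The successor case is immediate. If $\beta$ is a limit, choose a
continuous increasing sequence $(\gamma_i)$ cofinal in $\beta$, with
$\gamma_0=\gamma$ and $\gamma_i\notin S$ for $i>0$. Apply the induction
hypothesis to each interval $(\gamma_i,\gamma_{i+1}]$. This takes care of
$S\cap(\gamma,\beta)$. If $\beta\in S$, take the tail of $L_\beta$ above
$\gamma$, and shorten the tail of each other $L_\delta$ so that it misses the
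countable set $L_\beta\cap\delta$.
\end{proof}

\section{A \texorpdfstring{$\sigma$}{sigma}-compact subgroup of the real line}

\noindent Let $\Z_2$ be the ring of $2$-adic integers and $\Q_2$ its field of
fractions. Put
\[
X=2\Z_2\times\Z_2,\qquad Y=\Z_2[[t]],\qquad
E=\{((u,v),f)\in X\times Y\mid f(u)=v\},
\]
where $Y$ has the product topology on coefficients. Both $X$ and $Y$ are
homeomorphic to $2^\om$. The series $f(u)$ converges uniformly for $f\in Y$
and $u\in2\Z_2$. Hence evaluation is continuous and $E$ is compact.

We call the elements of $X$ \emph{points} and those of $Y$ \emph{curves}. A
curve $f$ \emph{passes through} $x$ if $(x,f)\in E$. We view $E$ as the set of
edges of a bipartite graph, whose \emph{vertices} are the points and the
curves. The next lemma contains all that we need about this graph.

\begin{lem}\label{curves}
\hfill
\begin{enumerate}[\em(1)]
\item Two distinct curves have only finitely many common points.
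\item Let $f$ pass through $x$, and let $U$ be an open neighbourhood of $x$.
Every curve close enough to $f$ passes through infinitely many points of $U$.
\item Let $f$ pass through the distinct points $x_1,\ldots,x_n$, and let $U$
be an open neighbourhood of $f$. If each $x_i'$ is close enough to $x_i$, then
infinitely many curves of $U$ pass through $x_1',\ldots,x_n'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Strassmann's Theorem states that a non-zero power series over $\Z_2$ whose
coefficients tend to $0$ has finitely many zeros in $\Z_2$, see
\cite[Chapter 4]{Cassels}. For distinct curves $f_1,f_2$ we apply it to
$f_1(2t)-f_2(2t)$.

(2) Write $x=(u,f(u))$. By continuity, $(u',g(u'))\in U$ for all $u'$ in some
neighbourhood of $u$ and all $g$ in some neighbourhood of $f$.

(3) Write $x_i=(u_i,v_i)$ and $x_i'=(u_i',v_i')$. The $u_i$ are distinct since
$v_i=f(u_i)$, so the $u_i'$ are distinct when the $x_i'$ are close to the
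$x_i$. Let $h\in\Q_2[t]$ be the Lagrange polynomial of degree less than $n$
with $h(u_i')=v_i'-f(u_i')$. Its coefficients depend continuously on the
$x_i'$, and they vanish when $x_i'=x_i$ for all $i$. Since $\Z_2$ is open in
$\Q_2$, we have $f+h\in U$ when the $x_i'$ are close enough to the $x_i$. For
all large $m$, the curve $f+h+2^m\prod_i(t-u_i')$ lies in $U$ and passes
through the $x_i'$.
\end{proof}

Fix homeomorphisms of $X$ and of $Y$ with $2^\om$. For a vertex $w$, let
$w\res n$ be the first $n$ bits of its image. The topological sum
\[
\Omega=E\ \sqcup\ \bigl((X\sqcup Y)\times2^{<\om}\bigr)
\]
embeds into $2^\om$. There is a Cantor subset of $\R$ which is linearly
independent over $\Q$, see \cite{vN} and \cite[Section 19.A]{Kechris}. So we
can fix a continuous injection of $\Omega$ into $\R$ with linearly independent
range. We take for these maps the least suitable codes in $\LL$. Their stated
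properties are $\Pi^1_1$ in the codes, so by absoluteness they remain true in
every model considered below.

Let $z_e$ and $a_{w,s}$ be the images of $e\in E$ and of $(w,s)$. For an edge
$e=(x,y)$ put
\[
z_{e,0}=z_e,\qquad 2z_{e,n+1}=z_{e,n}+a_{x,y\res n}+a_{y,x\res n}.
\]

\begin{defi}
For a set $W$ of vertices, $\A(W)$ is the subgroup of $\R$ generated by the
$a_{w,s}$ with $w\in W$, and by the $z_{e,n}$ such that both ends of $e$ are
in $W$. We put $\A=\A(X\cup Y)$.
\end{defi}

For fixed $s$ and $n$, the maps $w\mapsto a_{w,s}$ and $e\mapsto z_{e,n}$ are
continuous on compact spaces. Thus $\A$ is generated by a $\sigma$-compact
set, and so it is $\sigma$-compact. In each model, $\A$ denotes the group
given by this definition in that model.

\begin{lem}\label{step}
Let $v$ be a vertex outside $W$. Then $\A(W\cup\{v\})/\A(W)$ is free if and
only if $v$ has countably many neighbours in $W$.
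\end{lem}

\begin{proof}
Let $N$ be the set of these neighbours, viewed as a subset of $2^\om$, and let
$e_w$ be the edge joining $v$ to $w\in N$. Define a $\Q$-linear map $\pi$ on
the span of the image of $\Omega$ by $\pi(a_{v,s})=a_s$ and
$\pi(z_{e_w})=z_w$, the other basis vectors being sent to $0$. Then
$\pi(z_{e_w,n})=z_{w,n}$. So $\pi$ maps $\A(W\cup\{v\})$ onto $B(N)$ and
vanishes on $\A(W)$.

By the recursion defining the $z_{e,n}$, each element of $\A(W\cup\{v\})$ is
congruent modulo $\A(W)$ to a finite integer combination
$\sum_wm_wz_{e_w,n}+\sum_sk_sa_{v,s}$, with one large $n$. If its image under
$\pi$ is $0$, the coefficients of the $z_w$ show that all $m_w$ vanish, and
then all $k_s$ vanish. Hence the quotient is isomorphic to $B(N)$, and we
apply Lemma \ref{tree}.
\end{proof}

Call a set of vertices \emph{sparse} if it has a well-ordering in which each
vertex has only countably many earlier neighbours. Every set of at most
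$\aleph_1$ vertices is sparse. Adding the vertices one at a time and using
(G2), we get the following result.

\begin{cor}\label{sparse}
If $W$ is sparse, then $\A(W)$ is free. In particular $\A$ is
$\aleph_2$-free.\qed
\end{cor}

\section{An almost free Borel group}

\noindent In this section the ground model $\V$ satisfies $(\star)$. We fix a
regular cardinal $\lambda\geq\aleph_2$, a cardinal $\kappa\geq\lambda$, a
non-reflecting set $S\subseteq\lambda$ of ordinals of cofinality $\om_1$, and
ladders $L_\delta$ for $\delta\in S$. Let $\Gamma$ be the bipartite graph on
$\kappa$ whose edges are the pairs $(\alpha,\delta)$ with $\delta\in S$ and
$\alpha\in L_\delta$. We are going to embed a generic subgraph of $\Gamma$
into the graph of points and curves.

\begin{defi}
A condition of $\PP$ is a triple $p=(D^p,H^p,(U^p_\gamma)_{\gamma\in D^p})$
such that:
\begin{enumerate}[(1)]
\item $D^p$ is a finite subset of $\kappa$, called the domain of $p$, and
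$H^p$ is a set of edges of $\Gamma$ with both ends in $D^p$;
\item the $U^p_\gamma$ are pairwise disjoint, and $U^p_\gamma$ is a clopen
subset of $Y$ if $\gamma\in S$, and of $X$ otherwise;
\item $p$ has a \emph{realization}, that is, some
$h\in\prod_\gamma U^p_\gamma$ with $(h(\alpha),h(\delta))\in E$ for all
$(\alpha,\delta)\in H^p$.
\end{enumerate}
We put $q\leq p$ if $D^q\supseteq D^p$, $H^q\supseteq H^p$, and
$U^q_\gamma\subseteq U^p_\gamma$ for all $\gamma\in D^p$.
\end{defi}

Only countably many conditions have a given domain. For $I\subseteq\kappa$,
let $\PP_I$ be the set of conditions with domain contained in $I$. Let
$p\res I$ be the condition obtained from $p$ by deleting the ordinals outside
$I$ and the edges at these ordinals.

\begin{lem}\label{amalg}
Let $p\in\PP$ and $D\subseteq D^p$. Assume that each
$\alpha\in D^p\setminus(D\cup S)$ has at most one $H^p$-neighbour in $D$. Then
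there is a condition $p_0$ with domain $D$ such that:
\begin{enumerate}[\em(1)]
\item $p$ and $p_0$ have a common extension with domain $D^p$;
\item every $r\leq p_0$ with $D^r\cap D^p=D$ is compatible with $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a realization $h$ of $p$. List $D^p\setminus D$ as
$\gamma_1,\ldots,\gamma_m$, with the members of $S$ last. The
\emph{predecessors} of $\gamma_i$ are its $H^p$-neighbours in
$D\cup\{\gamma_1,\ldots,\gamma_{i-1}\}$. If $\gamma_i\notin S$, it has at most
one predecessor. If $\gamma_i\in S$, then $h$ maps its predecessors to
distinct points on the curve $h(\gamma_i)$.

We choose clopen sets $O_\gamma$, with
$h(\gamma)\in O_\gamma\subseteq U^p_\gamma$, which satisfy the following for
every $i$:
\begin{quote}
for any choice of a vertex in $O_\gamma$ for each predecessor $\gamma$ of
$\gamma_i$, infinitely many vertices of $O_{\gamma_i}$ are adjacent to all the
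chosen ones.
\end{quote}
Start with $O_\gamma=U^p_\gamma$ and treat $i=m,m-1,\ldots,1$ in turn. At step
$i$, use Lemma \ref{curves}(2) or (3) to shrink the sets attached to the
predecessors of $\gamma_i$. If there is no predecessor, it suffices that
$O_{\gamma_i}$ is infinite. The following steps do not change $O_{\gamma_i}$,
so they preserve the property for $i$.

Let $p_0$ be $p\res D$ with $U^p_\gamma$ replaced by $O_\gamma$. The same
replacement in $p$ gives (1).

Let $r$ be as in (2), and let $k$ be a realization of $r$. Then
$k(\gamma)\in O_\gamma$ for $\gamma\in D$, and $k$ sends the edges of $H^p$
inside $D$ into $E$. Extend $k$ successively to $\gamma_1,\ldots,\gamma_m$.
Each time choose a value in $O_{\gamma_i}$ which is adjacent to the values of
the predecessors and has not been used before. We get an injective map on
$D^r\cup D^p$ which sends $H^r\cup H^p$ into $E$. Small enough pairwise
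disjoint clopen neighbourhoods of its values define a common extension of $r$
and $p$.
\end{proof}

Call $I\subseteq\kappa$ \emph{admissible} if each
$\alpha\in\kappa\setminus(I\cup S)$ has at most one $\Gamma$-neighbour in $I$.

\begin{lem}\label{ccc}
The forcing $\PP$ is ccc. If $I$ is admissible, then $\PP_I$ is a complete
suborder of $\PP$.
\end{lem}

\begin{proof}
Consider uncountably many conditions. By the $\Delta$-system Lemma we may
assume that their domains are distinct and form a $\Delta$-system with root
$D$. Only countably many ordinals lie on two ladders $L_\delta$ with
$\delta\in D\cap S$. Discard the countably many conditions $p$ for which
$D^p\setminus D$ contains such an ordinal. Lemma \ref{amalg} applies to each
remaining condition, and two of them, $p$ and $q$, give the same $p_0$. By (1)
there is $r\leq q,p_0$ with domain $D^q$. By (2), $r$ is compatible with $p$.
So $\PP$ is ccc.

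Let $I$ be admissible. If $q$ extends two members of $\PP_I$, so does
$q\res I$. Given $p\in\PP$, apply Lemma \ref{amalg} with $D=D^p\cap I$. Every
$r\leq p_0$ in $\PP_I$ satisfies $D^r\cap D^p=D$, so it is compatible with
$p$.
\end{proof}

From now on $G$ is $\PP$-generic over $\V$, and we argue in $\V[G]$.

\begin{pro}\label{nonfree}
There are at least $\kappa$ reals. If $S$ is stationary in $\V$, then $\A$ has
a non-free subgroup of cardinality $\lambda$.
\end{pro}

\begin{proof}
Any ordinal $\gamma<\kappa$ can be added to the domain of a condition, and the
clopen sets can be shrunk around a realization. By genericity and compactness,
the sets $U^p_\gamma$, for $p\in G$ with $\gamma\in D^p$, have exactly one
common element $g(\gamma)$. The map $g$ is injective, which proves the first
assertion. If $p\in G$ and $(\alpha,\delta)\in H^p$, then
$(g(\alpha),g(\delta))\in E$, because $E$ is closed.

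Let $\delta\in D^p\cap S$ and $\xi<\delta$. Pick a realization $h$ of $p$ and
some $\alpha\in L_\delta\setminus D^p$ above $\xi$. The curve $h(\delta)$
passes through a point outside the range of $h$. Hence $p$ has an extension
containing the edge $(\alpha,\delta)$. By genericity, for every $\delta\in S$,
the curve $g(\delta)$ passes through $g(\alpha)$ for cofinally many, and so
for uncountably many, $\alpha<\delta$.

Put $A_\xi=\A(\{g(\gamma)\mid\gamma<\xi\})$ for $\xi\leq\lambda$. This is a
continuous chain with $|A_\lambda|=\lambda$ and $|A_\xi|<\lambda$ for
$\xi<\lambda$. For $\delta\in S$, Lemma \ref{step} shows that
$A_{\delta+1}/A_\delta$ is not free, so $A_\lambda/A_\delta$ is not free
either. Since $S$ remains stationary, (G3) implies that $A_\lambda$ is not
free.
\end{proof}

We turn to the smaller subgroups. Here we must control all vertices of
$\V[G]$, not only those in the range of $g$. For an admissible $I\in\V$, put
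$G_I=G\cap\PP_I$, and let $W_I$ be the set of vertices which belong to
$\V[G_I]$.

Fix $\beta<\lambda$; if $S$ is empty we also allow $\beta=\lambda$. Put
$I^*=\beta\cup(\kappa\setminus\lambda)$. By Lemma \ref{tails}, choose in $\V$
pairwise disjoint tails $T_\delta\subseteq L_\delta$ for
$\delta\in S\cap\beta$. Call a set $I\subseteq I^*$ of $\V$ \emph{good} if,
for all $\delta\in S\cap\beta$,
\[
\delta\in I\ \Rightarrow\ L_\delta\setminus T_\delta\subseteq I,
\qquad\qquad
I\cap T_\delta\neq\emptyset\ \Rightarrow\ \delta\in I.
\]
In $\V$, unions of good sets are good, and every element of $I^*$ lies in a
countable good set. Thus the countable good sets form a $\sigma$-directed
family with union $I^*$.

Let $I$ be good. If $\alpha\notin I\cup S$ has a neighbour $\delta\in I$, then
$\alpha\in T_\delta$, and this holds for at most one $\delta$. Hence $I$ is
admissible. If $\delta\in(S\cap\beta)\setminus I$, then its neighbours in $I$
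lie in the countable set $L_\delta\setminus T_\delta$. Hence every element of
$I^*\setminus I$ has countably many $\Gamma$-neighbours in $I$.

\begin{lem}\label{few}
If $I$ is good, then every $v\in W_{I^*}\setminus W_I$ has countably many
neighbours in $W_I$.
\end{lem}

\begin{proof}
By the ccc, there is a good set $J\supseteq I$ such that $J\setminus I$ is
countable and $v\in W_J$. Let $K$ be the countable set consisting of
$J\setminus I$ and of its $\Gamma$-neighbours in $I$. Let $Q\in\V[G_I]$ be the
quotient of $\PP_J$ by $G_I$.

Let $p\in Q$. The condition $p\res I$ is compatible with every member of
$G_I$, so it belongs to $G_I$. Every element of $D^p$ and every edge of $H^p$
lies inside $I$ or inside $K$. Therefore any common extension of $p\res I$ and
$p\res K$ extends $p$. Every $Q$-generic filter contains $G_I$, so $p\res K$
forces in $Q$ that $p$ belongs to the generic filter. It follows that every
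statement true in $\V[G_J]$ is forced over $\V[G_I]$ by a member of the
countable set $G\cap\PP_K$.

Let $\dot v$ be a $Q$-name for $v$. The set of neighbours of $v$ in $W_I$ is
thus the union of the countably many sets
\[
N_q=\{w\in W_I\mid q\Vdash_Q\text{``$w$ is adjacent to $\dot v$''}\},
\qquad q\in G\cap\PP_K,
\]
each of which belongs to $\V[G_I]$. Suppose that some $N_q$ is infinite, and
take a countably infinite $N\subseteq N_q$ in $\V[G_I]$. The common neighbours
of $N$ form a closed set coded in $\V[G_I]$, and this set contains $v$. It is
finite by Lemma \ref{curves}(1), whether $N$ consists of points or of curves.
So $v$ is isolated in it, and $v\in\V[G_I]$, a contradiction. Hence every
$N_q$ is finite.
\end{proof}

\begin{pro}\label{small}
The set $W_{I^*}$ is sparse.
\end{pro}

\begin{proof}
For a family $\cF\in\V$ of countable good sets, put
$W_\cF=\bigcup_{J\in\cF}W_J$. Tameness and $\sigma$-directedness are
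understood in $\V$. If $\cC$ is $\sigma$-directed with union $I$, then
$W_\cC=W_I$ by the ccc. So if $\cF$ is tame, $W_\cF$ is a countable union of
sets $W_I$ with $I$ good. By Lemma \ref{few}, each vertex of
$W_{I^*}\setminus W_\cF$ then has countably many neighbours in $W_\cF$.

We prove by induction on $|\cF|$ that $W_\cF$ is sparse for every tame $\cF$.
If $\cF$ is finite, then $W_\cF=W_J$ for its largest member $J$. Since $\PP_J$
is countable and $\V$ satisfies the continuum hypothesis, $W_J$ has size
$\aleph_1$, so it is sparse.

If $\cF$ is infinite, take in $\V$ a chain $(\cF_\xi)$ as in Lemma \ref{tame}.
The sets $W_{\cF_{\xi+1}}\setminus W_{\cF_\xi}$ partition $W_\cF$, and each is
sparse by the induction hypothesis. Concatenate witnessing well-orderings in
the order of $\xi$. A vertex of the $\xi$-th piece has countably many earlier
neighbours in this piece, and countably many in $W_{\cF_\xi}$. So $W_\cF$ is
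sparse.

We conclude by applying this to the family of all countable good sets.
\end{proof}

We can now state the first of our main results.

\begin{thm}\label{main1}
Assume $(\star)$ in $\V$, and let $G$ be $\PP$-generic over $\V$.
\begin{enumerate}[\em(1)]
\item If $S$ is stationary, then in $\V[G]$ the group $\A$ is $\lambda$-free
but not $\lambda^+$-free.
\item If $S$ is empty, then in $\V[G]$ the group $\A$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A subgroup of $\A$ of size less than $\lambda$ is contained in $\A(W)$ for
some set $W$ of fewer than $\lambda$ vertices. By the ccc, each vertex belongs
to $W_{\beta\cup(\kappa\setminus\lambda)}$ for some $\beta<\lambda$. Since
$\lambda$ is regular, one $\beta$ works for all of $W$. The subgroup is
therefore free by Proposition \ref{small}, Corollary \ref{sparse} and (G1).
Proposition \ref{nonfree} gives the other assertion.

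(2) Apply Proposition \ref{small} with $\beta=\lambda$. Then $W_{I^*}$ is the
set of all vertices, and Corollary \ref{sparse} applies.
\end{proof}

\section{Definable groups in the Cohen model}

\noindent Let $\Fn(I,2)$ be the Cohen forcing of finite partial functions from
$I$ to $2$. We again assume $(\star)$ in $\V$. We consider an extension
$\V[G]$ by $\Fn(\kappa,2)$, with $\kappa\geq\aleph_\om$, and a definable group
$A$ of $\V[G]$.

The real used to define $A$ is added by countably many coordinates. We absorb
them into the ground model, which preserves $(\star)$. So we may assume that
all parameters of the definition are in $\V$. By renaming coordinates, we may
also assume that the forcing is $\Fn(R\cup\kappa,2)$, where $R$ is a set of
size $\aleph_1$ disjoint from $\kappa$. The set $R$ will supply unused
coordinates.

All subsets of $\kappa$ and all families of such subsets below belong to $\V$.
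Tameness is understood in $\V$, and so is the notation $[K]^{\leq\om}$ for the
family of countable subsets of $K$. For a countable $I\subseteq\kappa$ and a
family $\cF\subseteq[\kappa]^{\leq\om}$, put
\[
A_I=A\cap\V[G\res(R\cup I)],\qquad A_\cF=\sum_{J\in\cF}A_J,\qquad
\cF\res I=\{J\cap I\mid J\in\cF\}.
\]
The sum over the empty family is $0$.

Cohen forcing is weakly homogeneous. Hence a real which is definable in
$\V[G]$ from parameters in $\V[G\res(R\cup I)]$ belongs to that model. This
shows that $A_I$ is a subgroup of $A$. We have $|A_I|\leq\aleph_1$ by the
continuum hypothesis in $\V$, and $A$ is the union of the $A_I$ by the ccc.

The next two lemmas use the classical method of isomorphism of names.

\begin{lem}\label{dist}
$A_I\cap A_\cF=A_{\cF\res I}$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $a=a_1+\cdots+a_m$, with $a\in A_I$,
$a_i\in A_{J_i}$ and $J_i\in\cF$. Choose names $\dot a$ and $\dot a_i$ which
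use only countably many coordinates, from $R\cup I$ and from $R\cup J_i$
respectively. Let $p\in G$ force that these names denote elements of $A$ and
that $\dot a=\dot a_1+\cdots+\dot a_m$. Put
\[
K=(J_1\cup\cdots\cup J_m\cup\operatorname{dom}p)\setminus(R\cup I).
\]
Consider the permutations $\pi\in\V$ which exchange $K$ with a subset of $R$
used neither by $p$ nor by the names, and which fix all other coordinates.
Given $q\leq p$, we can choose such a $\pi$ with $\pi(K)$ disjoint from
$\operatorname{dom}q$, and then $q$ is compatible with $\pi(p)$. By
genericity, $\pi(p)\in G$ for one such $\pi$.

The parameters defining $A$ are in $\V$, and $\pi(\dot a)=\dot a$. So $\pi(p)$
forces that the $\pi(\dot a_i)$ denote elements of $A$ whose sum is $\dot a$.
The name $\pi(\dot a_i)$ uses only coordinates from $R\cup(J_i\cap I)$. Hence
$a\in A_{\cF\res I}$.
\end{proof}

\begin{lem}\label{base}
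Assume that $A$ is $\aleph_\om$-free. Let $I\subseteq\kappa$ be countable, and
let $\cB$ be the union of finitely many tame subfamilies of
$[\kappa]^{\leq\om}$. Then $A_I/A_{\cB\res I}$ is free.
\end{lem}

\begin{proof}
Let $\cB$ be the union of $n$ tame families. If $n=0$ the quotient is $A_I$,
which is free since $|A_I|\leq\aleph_1$. Let $n\geq1$.

For a $\sigma$-directed family $\cC$, the family $\cC\res I$ has a largest
member, namely $I\cap\bigcup\cC$. So there are sequences
$I_{j,0}\subseteq I_{j,1}\subseteq\cdots\subseteq I$, for $1\leq j\leq n$,
such that $A_{\cB\res I}=\sum_{j,k}A_{I_{j,k}}$. We have to prove the
statement
\begin{equation}\label{quot}
A_I\Big/\sum_{j,k}A_{I_{j,k}}\quad\text{is free.}
\end{equation}

Changing finitely many bits of $G$ changes none of the models
$\V[G\res(R\cup J)]$. So the empty condition decides \eqref{quot}. A
permutation of $\kappa$ in $\V$ transforms \eqref{quot} into the corresponding
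statement for the images of $I$ and of the $I_{j,k}$. Since $I$ is countable,
every injection of $I$ into $\kappa$ extends to a permutation. It therefore
suffices to prove \eqref{quot} for the image of $(I,(I_{j,k}))$ under one
injection $\iota:I\to\kappa$ of $\V$. We shall find such an injection with
values in $\om_{n+1}$.

The group $A^*=A_{[\om_{n+1}]^{\leq\om}}$ has size at most $\aleph_{n+1}$, so
it has a basis $\Lambda$. For a countable $J\subseteq\om_{n+1}$, the elements
of $A_J$ involve at most $\aleph_1$ members of $\Lambda$. By the ccc, there is
a function $u\in\V$ which assigns to each such $J$ a set
$u(J)\subseteq\om_{n+1}$ of size at most $\aleph_1$, such that these members
of $\Lambda$ lie in $A_{[u(J)]^{\leq\om}}$. Call $K\subseteq\om_{n+1}$
\emph{adapted} if $u(J)\subseteq K$ for all $J\in[K]^{\leq\om}$. If $K$ is
adapted, then $A_{[K]^{\leq\om}}$ is generated by a subset of $\Lambda$. For
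$1\leq j\leq n$ we have $\aleph_j^{\aleph_0}=\aleph_j$ in $\V$. So every
subset of $\om_{n+1}$ of size $\aleph_j$ is contained in an adapted set of
size $\aleph_j$.

Working in $\V$, we now choose adapted sets
$K_{j,0}\subseteq K_{j,1}\subseteq\cdots$ of size $\aleph_j$, for
$j=n,n-1,\ldots,1$ in this order. Each such sequence partitions $\om_{n+1}$
into the pieces
\[
K_{j,0},\qquad K_{j,k+1}\setminus K_{j,k}\quad(k<\om),\qquad
\om_{n+1}\setminus\bigcup_kK_{j,k}.
\]
A \emph{cell} is an intersection of one piece from each partition chosen so
far; at the start the only cell is $\om_{n+1}$. There are countably many
cells. Suppose that before step $j$ they all have size at least
$\aleph_{j+1}$. Choose the $K_{j,k}$ by recursion on $k$, each time including
$\aleph_j$ new elements of every cell. The union of the $K_{j,k}$ has size
$\aleph_j$, so after step $j$ all cells have size at least $\aleph_j$.

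At the end all cells are infinite. Hence there is an injection
$\iota:I\to\om_{n+1}$ in $\V$ such that, for all $i\in I$ and all $j,k$,
\[
\iota(i)\in K_{j,k}\iff i\in I_{j,k}.
\]
Put $I'=\iota(I)$ and $\cB'=\bigcup_{j,k}[K_{j,k}]^{\leq\om}$. The group
$A_{\cB'}$ is generated by a subset of $\Lambda$, so $A^*/A_{\cB'}$ is free.
By Lemma \ref{dist},
\[
A_{I'}\cap A_{\cB'}=\sum_{j,k}A_{I'\cap K_{j,k}}=\sum_{j,k}A_{\iota(I_{j,k})}.
\]
Thus $A_{I'}/\sum_{j,k}A_{\iota(I_{j,k})}$ embeds into $A^*/A_{\cB'}$, and it
is free by (G1).
\end{proof}

This leads to our second main result.

\begin{thm}\label{main2}
Assume $(\star)$ in $\V$, and let $\kappa$ be any infinite cardinal. In the
extension of $\V$ by $\Fn(\kappa,2)$, every $\aleph_\om$-free definable group
is free.
\end{thm}

\begin{proof}
If $\kappa<\aleph_\om$, then $2^{\aleph_0}<\aleph_\om$ in the extension and
there is nothing to prove. Otherwise let $A$ be an $\aleph_\om$-free definable
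group, with the notation above. We prove the following claim by induction on
$|\cF|$, simultaneously for all $\cB$:
\begin{quote}
if $\cF\subseteq[\kappa]^{\leq\om}$ is tame and $\cB$ is the union of finitely
many tame subfamilies of $[\kappa]^{\leq\om}$, then $A_{\cF\cup\cB}/A_\cB$ is
free.
\end{quote}

If $\cF$ is finite, let $I$ be its largest member. The quotient is isomorphic
to $A_I/(A_I\cap A_\cB)$, which is free by Lemmas \ref{dist} and \ref{base}.

If $\cF$ is infinite, take in $\V$ a chain $(\cF_\xi)$ as in Lemma \ref{tame}.
The groups $A_{\cF_\xi\cup\cB}$ form a continuous chain which starts with
$A_\cB$ and has union $A_{\cF\cup\cB}$. The family $\cF_\xi\cup\cB$ is again a
finite union of tame families, and $|\cF_{\xi+1}|<|\cF|$. So the successive
quotients are free by the induction hypothesis, and the claim follows from
(G2).

For $\cF=[\kappa]^{\leq\om}$ and the empty family $\cB$, the claim says that
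$A$ is free.
\end{proof}

We can now compare the two models.

\begin{thm}\label{main3}
$(\ZFC+\V=\LL)$. Let $\kappa$ be a cardinal of uncountable cofinality, and let
$\lambda$ be a successor cardinal with $\aleph_2\leq\lambda\leq\kappa$. There
are ccc extensions $\V_1$ and $\V_2$, with the same continuum function and
with $2^{\aleph_0}=\kappa$, such that:
\begin{enumerate}[\em(1)]
\item In $\V_1$, every $\aleph_\om$-free definable group is free, and $\A$ is
free.
\item In $\V_2$, the group $\A$ is $\lambda$-free but not $\lambda^+$-free.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\V_1$ be the extension by $\PP$ with $S=\emptyset$. This forcing is dense
in the finite support product of $\kappa$ copies of the order of non-empty
clopen subsets of $X$. That order is countable and atomless, so $\PP$ is
equivalent to $\Fn(\kappa,2)$. Theorems \ref{main2} and \ref{main1}(2) give
(1).

As recalled in Section 3, there is a stationary non-reflecting
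$S\subseteq\lambda$ consisting of ordinals of cofinality $\om_1$. Let $\V_2$
be the extension by the corresponding forcing $\PP$. Theorem \ref{main1}(1)
gives (2).

Both forcings are ccc, have size $\kappa$, and add at least $\kappa$ reals.
Let $\rho$ be an infinite cardinal. In either extension, counting names gives
$2^\rho\leq(\kappa^\rho)^{\V}$, while
$2^\rho=(2^{\aleph_0})^\rho\geq(\kappa^\rho)^{\V}$. So the two continuum
functions agree, and $2^{\aleph_0}=(\kappa^{\aleph_0})^{\V}=\kappa$.
\end{proof}

Taking $\kappa=\lambda=\aleph_{\om+1}$, we obtain the following.

\begin{cor}
If $\ZFC$ is consistent, then the statement ``every $\aleph_\om$-free Borel
abelian group is free'' is independent of
$\ZFC+2^{\aleph_0}=\aleph_{\om+1}$, and hence of $\ZFC$. The same holds for
its restriction to $\sigma$-compact subgroups of $\R$.\qed
\end{cor}

\section{Concluding remarks}

\noindent We have shown that Shelah's conjecture can neither be proved nor
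refuted in $\ZFC$. As to \cite[Question 5.1]{Sh771}, the freeness of a fixed
$\sigma$-compact group can differ between two ccc extensions of $\LL$ with the
same continuum function. Its first non-free subgroup can appear at any
prescribed successor cardinal above $\aleph_1$. In the Cohen extensions of
$\LL$, on the other hand, every non-free definable group has a non-free
subgroup of size less than $\aleph_\om$.

Two questions are left open by our proofs. We do not know whether Martin's
Axiom together with $2^{\aleph_0}>\aleph_\om$ decides the conjecture. We also
do not know whether the square principles, which enter through Lemma
\ref{tame}, can be removed from the hypothesis of Theorem \ref{main2}.

\begin{thebibliography}{She99b}

\bibitem[Cas86]{Cassels}
J.~W.~S. Cassels.
\newblock \emph{Local Fields}.
\newblock Cambridge University Press, 1986.

\bibitem[EM02]{EM}
P.~C. Eklof and A.~H. Mekler.
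\newblock \emph{Almost Free Modules: Set-theoretic Methods}.
\newblock Revised edition, North-Holland, 2002.

\bibitem[FM97]{FM}
M.~Foreman and M.~Magidor.
\newblock A very weak square principle.
\newblock \emph{Journal of Symbolic Logic}, 62:175--196, 1997.

\bibitem[FS97]{FS}
S.~Fuchino and L.~Soukup.
\newblock More set-theory around the weak Freese--Nation property.
\newblock \emph{Fundamenta Mathematicae}, 154:159--176, 1997.

\bibitem[Jen72]{Jensen}
R.~B. Jensen.
\newblock The fine structure of the constructible hierarchy.
\newblock \emph{Annals of Mathematical Logic}, 4:229--308, 1972.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\newblock \emph{Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem[KS17]{KS}
A.~Kumar and S.~Shelah.
\newblock On a question about families of entire functions.
\newblock \emph{Fundamenta Mathematicae}, 239:279--288, 2017.

\bibitem[Kun80]{Kunen}
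K.~Kunen.
\newblock \emph{Set Theory: An Introduction to Independence Proofs}.
\newblock North-Holland, 1980.

\bibitem[MS94]{MS}
M.~Magidor and S.~Shelah.
\newblock When does almost free imply free? (For groups, transversals, etc.)
\newblock \emph{Journal of the American Mathematical Society}, 7:769--830,
1994.

\bibitem[Neu28]{vN}
J.~von Neumann.
\newblock Ein System algebraisch unabh\"angiger Zahlen.
\newblock \emph{Mathematische Annalen}, 99:134--141, 1928.

\bibitem[She75]{Sh75}
S.~Shelah.
\newblock A compactness theorem for singular cardinals, free algebras,
Whitehead problem and transversals.
\newblock \emph{Israel Journal of Mathematics}, 21:319--349, 1975.

\bibitem[She99a]{Sh522}
S.~Shelah.
\newblock Borel sets with large squares.
\newblock \emph{Fundamenta Mathematicae}, 159:1--50, 1999.

\bibitem[She99b]{Sh402}
S.~Shelah.
\newblock Borel Whitehead groups.
\newblock \emph{Mathematica Japonica}, 50:121--130, 1999.
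arXiv:math/9809198.

\bibitem[She07]{Sh883}
S.~Shelah.
\newblock $\aleph_n$-free abelian group with no non-zero homomorphisms to
$\Z$.
\newblock \emph{Cubo}, 9:59--79, 2007. arXiv:math/0609634.

\bibitem[She11]{Sh771}
S.~Shelah.
\newblock Polish algebras, shy from freedom.
\newblock \emph{Israel Journal of Mathematics}, 181:477--507, 2011.
Numbering as in arXiv:math/0212250.

\bibitem[SS18]{SS}
D.~T. Soukup and L.~Soukup.
\newblock Infinite combinatorics plain and simple.
\newblock \emph{Journal of Symbolic Logic}, 83:1247--1281, 2018.

\end{thebibliography}

\end{document}
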